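\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\EE}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Homotopy and brake orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a mechanical system on a complete Riemannian manifold has a brake orbit of prescribed regular energy, provided the region of possible motion does not deform onto its non-empty boundary and the Hessian of the potential $V$ is $o(V^2+|\grad V|^{4/3})$ at infinity. This extends a theorem of Suhr and Zehmisch and needs no bounded geometry. The exponent $4/3$ is optimal, and $o$ cannot be replaced by $O$. In particular, we construct a potential on $\R^3$ with bounded Hessian, with gradient bounded below at infinity and with non-trivial relative homology, whose zero energy surface contains no closed orbit.
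\end{abstract}

\maketitle

\section{Introduction}

A mechanical system consists of a Riemannian manifold $(Q,g)$ and a smooth function $V$ on $Q$. Its motions solve $\ddot q=-\grad V$, where $\ddot q$ is the covariant acceleration. They are the projections of the flow lines of the {\bf Hamiltonian}
\[
H(q,p)=\tfrac12|p|^2+V(q)
\]
on $T^*Q$. One asks whether a given regular level of $H$ contains a closed flow line. After adding a constant to $V$ this level is the {\bf energy surface} $M=\{H=0\}$, and the motion takes place in the closure $\bar N$ of the {\bf negative set} $N=\{V<0\}$. A {\bf brake orbit} is a non-constant motion of zero energy that is at rest at two different times. By reversibility it is periodic: it runs back and forth along an arc with end points on $\partial N$.

If $\bar N$ is compact with non-empty boundary, brake orbits exist. This goes back to Seifert \cite{sei48} for a disc and is due to Bolotin \cite{bol78}, Gluck and Ziller \cite{glzi83} and Benci \cite{ben84} in general. In the non-compact case one needs assumptions on the topology of $N$ and on the behaviour of $V$ at infinity. Offin \cite{off87} treated negative sets with disconnected boundary. Van den Berg, Pasquotto and Vandervorst \cite{bpv09} found a homological criterion for $Q=\R^n$, which they extended together with Rot \cite{bprv16} to certain manifolds with flat ends.

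The most general result known to us is that of Suhr and Zehmisch \cite{suze16}. They obtain a contractible periodic motion of zero energy if $g$ has positive injectivity radius and bounded Ricci curvature, $0$ is a regular value attained by $V$, the group $H_k(\bar N,\partial N)$ is non-zero for some $k\geq1$, the {\bf uniform bounds}
\[
|\grad V|\geq\frac1K,\qquad|\Hess V|\leq K|\grad V|
\tag{UB}\label{ub}
\]
hold for some $K>0$ outside a compact set $\hat Q$, and the {\bf decay condition}
\[
\frac{|\Hess V|}{|\grad V|}\longrightarrow0
\tag{DEC}\label{dec}
\]
holds at infinity. We remove the assumptions on injectivity radius and curvature, weaken the topological and the asymptotic conditions, and show that the orbit can be taken to be a brake orbit. We also determine the dimensions in which \eqref{dec} can simply be omitted.

\subsection{The theorems}

Throughout, $(Q,g)$ is a connected and complete Riemannian manifold of dimension $n$, and $r$ denotes the distance from a base point. We put $U=-V$ and assume that
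\[
0\text{ is a regular value of $V$ and }\partial N=\{V=0\}\neq\emptyset.
\tag{REG}\label{reg}
\]
The topological condition is that
\[
\text{the inclusion }\partial N\subset\bar N\text{ is not a homotopy equivalence.}
\tag{TOP}\label{top}
\]
The asymptotic conditions are expressed by the {\bf weight}
\[
w=\big(|V|^3+|\grad V|^2\big)^{1/3},
\]
which is positive by \eqref{reg}. The {\bf Jacobi length} of a curve $c$ in $\bar N$ is $\int\sqrt{2U(c)}\,|\dot c|\,\rmd t$. Let $S_R$ be the set of points of $\bar N$ that are joined to $\partial N$ by a curve of Jacobi length at most $R$. Let $\lambda_{\max}$ be the largest eigenvalue of $\Hess V$. We require for each $R>0$ that
\[
\liminf\,r^2w>0\qquad\text{as }r\to\infty\text{ in }S_R,
\tag{AC$_1$}\label{ac1}
\]
\[
\limsup\,\frac{\lambda_{\max}}{w^2}\leq0\qquad\text{as }r\to\infty\text{ in }S_R.
\tag{AC$_2$}\label{ac2}
\]
Both conditions are void if $S_R$ is bounded, and the second bounds the Hessian from one side only. The exponents come from scaling. Replacing $(g,V)$ by $(g/\lambda,\lambda V)$ for a constant $\lambda>0$ preserves $M$, the Jacobi length and both quantities above.

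\begin{thm}\label{exist}
If \eqref{reg}, \eqref{top}, \eqref{ac1} and \eqref{ac2} hold, there is a brake orbit. Its Jacobi length between consecutive rest points is at most the width $\ell$ of $N$ defined in Section \ref{essential}.
\end{thm}

It is natural to ask whether the smallness required in \eqref{dec} and \eqref{ac2} can be replaced by boundedness. From dimension three on the answer is no, even in Euclidean space and for arbitrarily small bounds.

\begin{thm}\label{nonexist}
Let $n\geq3$.
\begin{enumerate}
\item[(i)] For each $\kappa>0$ there is a potential on Euclidean $\R^n$ with \eqref{reg} and $H_2(\bar N,\partial N)\neq0$ such that $|\Hess V|\leq\kappa$ everywhere, $|\grad V|\geq1$ outside a compact set, and $M$ contains no closed orbit.
\item[(ii)] There are a complete metric and a potential on $\R^n$ with \eqref{reg} and $H_2(\bar N,\partial N)\neq0$ such that $|\grad V|\to\infty$ and $|\Hess V|=O(|\grad V|^{4/3})$ at infinity, and $M$ contains no closed orbit.
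\end{enumerate}
\end{thm}

The system in (i) satisfies every assumption of \cite{suze16} except \eqref{dec}. It also shows that no positive number can take the place of $0$ in \eqref{ac2}. By (ii), $w^2$ cannot be replaced by a higher power of $w$. Both the dimension and the degree in Theorem \ref{nonexist} are the lowest possible:

\begin{thm}\label{low}
Assume \eqref{reg} and \eqref{ub}. If $\pi_1(\bar N,\partial N)$ is non-trivial for some base point, or if $n\leq2$ and \eqref{top} holds, there is a brake orbit.
\end{thm}

The proofs in \cite{bpv09,bprv16,suze16} apply a linking argument to a penalized action on the free loop space. We work with arcs, and we penalize the potential by adding $\eps w$ to $U$. This makes the Jacobi metric complete on $\bar N$. If no short geodesic crossed $\bar N$, the complement of $\bar N$ would behave like a totally convex set, and $\bar N$ would deform onto its boundary. That last step is an argument of Cheeger and Gromoll \cite{chgr72}, see also Bangert \cite{ban81}. Its curves have fixed end points, so no Palais--Smale condition is needed. The use of relative homotopy groups and of the concavity of the Jacobi metric near $\partial N$ is familiar from the compact case, cf.\ \cite{sei48,glzi83,ggp05}. The additional ingredient is a differential inequality for $U$ along the geodesics, which controls the limit $\eps\to0$ without reference to curvature.

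Section \ref{jacobi} sets up the penalized problem and Section \ref{comp} treats the limit. In Section \ref{short} we solve the penalized problem and prove Theorems \ref{exist} and \ref{low}. Theorem \ref{nonexist} is proved in Section \ref{example}.

\subsection{Consequences}

Theorem \ref{exist} contains the theorem of \cite{suze16}. A positive injectivity radius implies completeness, and a non-zero relative homology group implies \eqref{top}. Outside $\hat Q$, condition \eqref{ub} gives $w\geq K^{-2/3}$ and $|\grad V|\leq K^{1/3}w^2$. Hence \eqref{ac1} holds, and \eqref{dec} implies \eqref{ac2}. If the Hessian is bounded from both sides, a single asymptotic condition is enough.

\begin{cor}
Assume \eqref{reg}, \eqref{top} and
\[
|\Hess V|=o\big(V^2+|\grad V|^{4/3}\big)\qquad\text{as }r\to\infty.
\]
Then there is a brake orbit.
\end{cor}

\begin{proof}
Condition \eqref{ac2} is clear, and $|\Hess V|\leq Cw^2$ on $Q$ for some $C$. Differentiating $w^3$ gives $|\grad w|\leq(1+C)|\grad V|\leq(1+C)w^{3/2}$. So $w^{-1/2}$ is Lipschitz, which implies \eqref{ac1}.
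\end{proof}

This allows exponentially growing potentials as well as gradients that tend to zero.

\begin{cor}
Under the assumptions of Theorem \ref{exist} or Theorem \ref{low}, and for $n\geq2$, the energy surface carries a closed characteristic that is contractible in $M$.
\end{cor}

\begin{proof}
Let $q$ be a brake orbit with consecutive rest times $t_0<t_1$. The pairs $(t,p)$ with $t\in[t_0,t_1]$ and $p\in M\cap T^*_{q(t)}Q$ form an $n$-sphere. The closed characteristic over $q$ factors through this sphere.
\end{proof}

For non-compact $M$, contractibility in $M$ is obtained in \cite{suze16} when $\pi_1(N)$ injects into $\pi_1(Q)$.

Condition \eqref{top} is strictly weaker than the homological one. Let $V$ equal $1+q_1^2-q_2^2-q_3^2$ outside a compact subset of $\R^3$, satisfy \eqref{reg}, and be such that $\{V\geq0\}$ is a knotted tube. Then $H_*(\bar N,\partial N)=0$ by excision. But $\pi_1(\partial N)$ is cyclic and the knot group $\pi_1(\bar N)$ is not, so there is a brake orbit.

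For connected $\bar N$, no condition on the homotopy type of the pair $(\bar N,\partial N)$ can do better than \eqref{top}. If \eqref{top} fails, the pair is homotopy equivalent to the one given by $V(y,s)=-s$ on a complete Riemannian product $\partial N\times\R$. This system satisfies all other assumptions and has no closed orbit. We do not know whether a closed orbit must exist when \eqref{top} fails but $\bar N$ is not diffeomorphic to $\partial N\times[0,\infty)$. Finally, \eqref{ac1} cannot be omitted, see Remark \ref{puncture}, although we do not claim that its rate is optimal.

\section{The Jacobi metric\label{jacobi}}

We write $a=|\grad U|$. On $\bar N$ we have
\[
w^3=U^3+a^2,\qquad0\leq U\leq w.
\]
From now on we use this formula to extend $w|_{\bar N}$ smoothly to the open neighbourhood $Q_0=\{U^3+a^2>0\}$ of $\bar N$.

In Sections \ref{jacobi} to \ref{short} we assume \eqref{reg} and that for each $R>0$ there are $c_R,\kappa_R>0$ with
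\[
w\geq\frac{c_R}{(1+r)^2}\quad\text{and}\quad\Hess V\leq\kappa_Rw^2g\qquad\text{on }S_R.
\tag{B}\label{b}
\]
Since bounded sets are relatively compact, \eqref{b} follows from \eqref{ac1} and \eqref{ac2}. It also follows from \eqref{ub}. Each component of $\bar N$ meets $\partial N$, so the sets $S_R$ cover $\bar N$.

\subsection{Essential maps\label{essential}}

Let $I=[0,1]$ and $k\geq1$. A map $\sigma\colon(I^k,\partial I^k)\to(\bar N,\partial N)$ is {\bf essential} if it is not homotopic, as a map of pairs, to a map with values in $\partial N$. By Whitehead's theorem and smooth approximation, \eqref{top} holds if and only if there is a smooth essential map. The {\bf width} of a smooth map $\sigma$ is the largest Jacobi length of the curves $\sigma(z,\cdot)$, $z\in I^{k-1}$. The width $\ell$ of $N$ is the infimum of the widths of all smooth essential maps.

\subsection{The penalty term}

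For $\eps\geq0$ we put
\[
W_\eps=U+\eps w,\qquad h_\eps=2W_\eps\,g.
\]
For $\eps>0$ the tensor $h_\eps$ is a Riemannian metric near $\bar N$. On $\bar N$ its lengths dominate the Jacobi length.

\begin{lem}\label{extend}
For each $\eps>0$ there are an open neighbourhood $X\subset Q_0$ of $\bar N$, a retraction $\pr\colon X\to\bar N$ that maps $X\setminus\bar N$ to $\partial N$, and a complete metric on $X$ that equals $h_\eps$ near $\bar N$.
\end{lem}

\begin{proof}
A curve in $\bar N$ of finite $h_\eps$-length lies in some $S_R$, where $h_\eps\geq2\eps c_R(1+r)^{-2}g$. So $\log(1+r)$ is bounded along it, and the curve stays in a compact set.

The normal exponential map of $h_\eps$ provides an outer collar
\[
\{(y,s)\,|\,y\in\partial N,\ 0\leq s<\delta(y)\}
\]
of $\bar N$ in $\{W_\eps>0\}$. Choose the smooth function $\delta>0$ so small that the differential of $\pr(y,s)=y$ has norm at most $2$ with respect to $h_\eps$. Let $X$ be the union of $\bar N$ and the collar. Put $\varphi=0$ on $\bar N$ and $\varphi(y,s)=\chi(s/\delta(y))$, where $\chi\colon[0,1)\to\R$ is smooth, vanishes near $0$ and tends to $\infty$ at $1$. If a curve has finite length for $h_\eps+\rmd\varphi^2$, then $\varphi$ is bounded along it and its image under $\pr$ has finite $h_\eps$-length. So it stays in a compact subset of $X$. Hence $h_\eps+\rmd\varphi^2$ is complete.
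\end{proof}

\subsection{Chords}

An {\bf $\eps$-solution} is a curve $q$ in $Q_0$ with
\[
\ddot q=\grad W_\eps,\qquad|\dot q|^2=2W_\eps(q).
\]
Its {\bf action} $\int|\dot q|^2\rmd t$ is its $h_\eps$-length. The $0$-solutions are the motions of zero energy. By the Maupertuis principle, each non-constant geodesic of $h_\eps$ can be reparametrized as an $\eps$-solution. For $\eps>0$ an {\bf $\eps$-chord} is an $\eps$-solution $[T^-,T^+]\to\bar N$, $T^-<T^+$, with end points on $\partial N$ and all other points in $N$. A chord of action at most $L$ lies in $S_L$.

Along a solution we write $u=U\circ q$, and we evaluate $a$ and $w$ at $q(t)$.

\begin{lem}\label{convex}
Let $q$ be an $\eps$-solution, $\eps\geq0$.
\begin{enumerate}
\item[(i)] For each $R$ there are $\eps_R,C_R>0$, independent of $q$, such that
\[
\ddot u\geq\tfrac12w^3-C_Ru^3
\]
whenever $\eps\leq\eps_R$ and $q(t)\in S_R$.
\item[(ii)] If $\eps,\kappa\in[0,\frac13]$ and $\Hess V\leq\kappa w^2g$ at $q(t)\in\bar N$, then $\ddot u\geq-3\kappa u^3$.
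\end{enumerate}
\end{lem}

\begin{proof}
Consider a point of $\bar N$ at which $\Hess U\geq-\kappa w^2g$ for some $\kappa\geq0$. Differentiating $w^3=U^3+a^2$ in the direction of $\grad U$ gives
\[
3w^2\langle\grad U,\grad w\rangle=3U^2a^2+2\Hess U(\grad U,\grad U)\geq-2\kappa w^2a^2.
\]
Thus $\langle\grad U,\grad w\rangle\geq-\kappa w^3$, and
\begin{align*}
\ddot u&=a^2+\eps\langle\grad U,\grad w\rangle+\Hess U(\dot q,\dot q)\\
&\geq w^3-u^3-\eps\kappa w^3-2\kappa w^2(u+\eps w)\\
&=(1-3\eps\kappa)w^3-2\kappa uw^2-u^3.
\end{align*}
For (i) take $\kappa=\kappa_R$ and $\eps_R=1/(12\kappa_R)$, and estimate $2\kappa uw^2$ by $\frac14w^3$ plus a multiple of $u^3$ using Young's inequality. In (ii) the inequality $u\leq w$ gives $\ddot u\geq(1-3\kappa)w^3-u^3\geq-3\kappa u^3$.
\end{proof}

We convert these inequalities into action bounds as follows.

\begin{lem}\label{ode}
Let $C>0$, and let $u\colon[t_0,t_1]\to[0,\infty)$ satisfy $\ddot u\geq-Cu^3$. If $u(t_0)>0$, $\dot u(t_0)\geq0$ and $u(t_1)\leq u(t_0)/2$, then $\int2u\,\rmd t\geq C^{-1/2}$.
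\end{lem}

\begin{proof}
Let $u$ attain its maximum $m$ at $t_*$. Then $t_*<t_1$ and $\dot u(t_*)=0$. Let $t_*+\Delta$ be the first later time at which $u=m/2$. In between we have $\ddot u\geq-Cm^3$, so $m/2\leq Cm^3\Delta^2/2$. Hence $\int2u\,\rmd t\geq m\Delta\geq C^{-1/2}$.
\end{proof}

\section{Compactness\label{comp}}

\subsection{Motions have infinite action}

\begin{lem}\label{infinite}
A maximal $0$-solution has infinite action in each time direction.
\end{lem}

\begin{proof}
By reversibility it suffices to consider a forward maximal solution $q\colon[0,t_+)\to\bar N$. Suppose that $\int|\dot q|^2\rmd t=\int2u\,\rmd t$ is finite. Then $q$ lies in some $S_R$. For $t_0\leq t$ the Cauchy--Schwarz inequality gives
\[
r\big(q(t)\big)\leq r\big(q(t_0)\big)+\Big(t\int_{t_0}^{t_+}|\dot q|^2\Big)^{1/2}.
\]
If $t_+$ were finite, $q$ and hence $\dot q$ would stay in a compact set, contrary to maximality. So $t_+=\infty$ and $r(q(t))=o(\sqrt t)$. By \eqref{b} it follows that $tw\to\infty$.

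Let $t_0$ be so large that the action after $t_0$ is less than $C_R^{-1/2}$. If $u(t_0)>0$ and $\dot u(t_0)\geq0$, then $u>u(t_0)/2$ at all later times by Lemmas \ref{convex}(i) and \ref{ode}. This is impossible because $u$ is integrable. Moreover, $\ddot u>0$ at a zero of $u$, so each zero is followed by times at which $u$ and $\dot u$ are positive. Therefore $u$ is eventually positive and decreasing. Being integrable, it satisfies $tu\to0$.

Now $u/w\to0$, and Lemma \ref{convex}(i) yields $\ddot u\geq\frac14w^3\geq t^{-3}$ for large $t$. As $u$ is convex and tends to zero, so does $\dot u$. Integrating twice from infinity we get $u\geq1/(2t)$, which contradicts integrability.
\end{proof}

\subsection{Removing the penalty}

\begin{prop}\label{limit}
Let $q_\nu$ be $\eps_\nu$-chords of action at most $L_\nu$, where $\eps_\nu\to0$ and $L_\nu\to L<\infty$. If all $q_\nu$ meet a fixed compact set, there is a brake orbit whose Jacobi length between consecutive rest points is at most $L$.
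\end{prop}

\begin{proof}
Shift the domains $[T_\nu^-,T_\nu^+]$ so that they contain $0$ and $q_\nu(0)$ lies in the compact set. A subsequence of $(q_\nu(0),\dot q_\nu(0))$ converges to the initial value of a maximal $0$-solution $q$. By Lemma \ref{infinite} there are $b^-<0<b^+$ such that $q$ has action greater than $L$ on both $[b^-,0]$ and $[0,b^+]$.

The functions $W_{\eps_\nu}$ converge to $U$ in $C^\infty_{\mathrm{loc}}(Q_0)$. So for large $\nu$ the solutions $q_\nu$ extend to $[b^-,b^+]$, and they converge there to $q$ in $C^1$. The action bound forces $b^-<T_\nu^-<T_\nu^+<b^+$ for large $\nu$, and we may assume that $T^\pm_\nu\to T^\pm$. Then $U(q(T^\pm))=0$, so $q$ is at rest at $T^\pm$. Its action on $[T^-,T^+]$ is at most $L$.

It remains to see that $T^-<T^+$. At a maximum of $U$ along the chord $q_\nu$ we have $\ddot u\leq0$. For large $\nu$, Lemma \ref{convex}(i) gives $w^3\leq2C_{L+1}u^3$ at this point. In the limit the same inequality holds for $q$ at some time in $[T^-,T^+]$. Since $w>0$, we have $u>0$ at this time.
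\end{proof}

\subsection{Chords do not escape}

\begin{lem}\label{noescape}
Assume \eqref{ac2}. For each $L>0$ there is a compact set that meets every $\eps$-chord of action at most $L$ with $\eps\leq\frac13$.
\end{lem}

\begin{proof}
Choose $\kappa\in(0,\frac13]$ with $3\kappa L^2<1$, and a compact set outside of which $\Hess V\leq\kappa w^2g$ on $S_L$. Along a chord of action at most $L$ that avoids this set, Lemma \ref{convex}(ii) gives $\ddot u\geq-3\kappa u^3$. Apply Lemma \ref{ode} between a maximum of $u$ and $T^+$. The action is at least $\int2u\,\rmd t\geq(3\kappa)^{-1/2}>L$, a contradiction.
\end{proof}

Under \eqref{ub} there may be chords of bounded action arbitrarily far out, but they are not essential.

\begin{lem}\label{arcs}
Assume \eqref{ub}. For each $L>0$ there is a compact set that meets every essential arc $(I,\partial I)\to(\bar N,\partial N)$ of Jacobi length at most $L$.
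\end{lem}

\begin{proof}
Outside $\hat Q$ the flow of $-a^{-2}\grad U$ has speed at most $K$, lowers $U$ at unit rate, and changes $a$ at a rate of at most $K$. Let $Z$ be the set of $y\in\bar N$ whose flow line meets $\hat Q$ at a time in $[0,U(y)]$. The flow deforms every arc that avoids $Z$ into $\partial N$, keeping its end points fixed. So every essential arc meets $Z$, and it suffices to show that $Z\cap S_L$ is bounded. There is a constant $C$ with
\[
r\leq KU+C\quad\text{and}\quad a\leq KU+C\qquad\text{on }Z.
\]
Thus we only need to bound $m=U(y)$ for $y\in Z\cap S_L$.

We may assume that $m>C/K$ and that $U<m/2$ on $\hat Q$. Join $y$ to $\partial N$ by a unit speed curve of Jacobi length at most $L$, and let $s_0$ be the first parameter at which $U=m/2$. On $[0,s_0]$ the curve avoids $\hat Q$, so $a\leq2Km\,\rme^{Ks}$ by Gr\"onwall's lemma. Hence $m/2\leq2m(\rme^{Ks_0}-1)$, that is, $s_0\geq K^{-1}\log\frac54$. Since $L\geq s_0\sqrt m$, this bounds $m$.
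\end{proof}

\section{Curve shortening\label{short}}

\subsection{Convex open sets}

The next lemma is a version with a length bound of the fact that a totally convex set carries the homotopy type of a complete manifold \cite{chgr72,ban81}. We prove it by Birkhoff's shortening process \cite{bir17}.

\begin{lem}\label{birkhoff}
Let $X$ be a complete Riemannian manifold, $O\subset X$ open and $L>0$. Suppose that every geodesic of length at most $L$ with end points in $O$ lies in $O$. Let $\sigma\colon(I^k,\partial I^k)\to(X,O)$ be a smooth map such that all curves $\sigma(z,\cdot)$ have length at most $L$. Then $\sigma$ is homotopic, as a map of pairs, to a map with values in $O$.
\end{lem}

\begin{proof}
Let $Y$ be the compact set of points at distance at most $L$ from the image of $\sigma$. Choose $\rho>0$ such that $2\rho$ is less than $L$ and less than the injectivity radius at each point of $Y$. Two maps $(I^k,\partial I^k)\to(X,O)$ with values in $Y$ and at pointwise distance at most $2\rho$ are homotopic as maps of pairs. Indeed, one can move along the minimal geodesics, and those over $\partial I^k$ stay in $O$.

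Choose $m\geq2$ such that all curves $\sigma(z,\cdot)|_{[(i-1)/m,i/m]}$ have length at most $\rho$. Let $\PP$ be the compact set of tuples $x=(x_0,\ldots,x_m)$ with
\[
x_0,x_m\in\sigma(\partial I^k),\qquad d(x_{i-1},x_i)\leq\rho,\qquad\sum_id(x_{i-1},x_i)\leq L.
\]
We view $x$ as a geodesic polygon in $Y$ that passes through $x_i$ at time $i/m$. It lies in $O$ if and only if its vertices do. The polygons $x(z)=(\sigma(z,i/m))_i$ define a map of pairs homotopic to $\sigma$.

For $0<i<m$ let $T_i\colon\PP\to\PP$ replace $x_i$ by the midpoint of $x_{i-1}$ and $x_{i+1}$. This map is continuous, preserves $\PP\cap O^{m+1}$ and moves each point of a polygon by at most $2\rho$. Put $T=T_{m-1}\circ\cdots\circ T_1$. For each $j$ the polygons $T^jx(z)$ then define a map of pairs homotopic to $\sigma$.

The map $T_i$ strictly decreases $\EE(x)=\sum_id(x_{i-1},x_i)^2$ unless it fixes $x$. So $\EE(Tx)=\EE(x)$ holds only if $x$ is a geodesic. For fixed $z$ the sequence $\EE(T^jx(z))$ converges. Therefore each accumulation point of $T^jx(z)$ is a geodesic, and it lies in $O$ by assumption. It follows that the open sets
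\[
\{z\in I^{k-1}\,|\,T^jx(z)\in O^{m+1}\}
\]
cover $I^{k-1}$. They increase with $j$, so one of them is all of $I^{k-1}$.
\end{proof}

\subsection{Existence of chords}

\begin{prop}\label{chords}
Let $\sigma\colon(I^k,\partial I^k)\to(\bar N,\partial N)$ be a smooth essential map of width less than $L$. For all sufficiently small $\eps>0$ there is an $\eps$-chord of action at most $L$ in the component of $\bar N$ that contains the image of $\sigma$. If $k=1$, the chord can be chosen to be essential.
\end{prop}

\begin{proof}
Take $\eps\leq\eps_L$ so small that all curves $\sigma(z,\cdot)$ have $h_\eps$-length less than $L$. Let $X$ be the component containing $\sigma$ of the complete manifold from Lemma \ref{extend}, and let $O=X\setminus\bar N$. Push $\sigma$ for a short time along $-\grad U$. This gives a map $\sigma'\colon(I^k,\partial I^k)\to(X,O)$ whose curves still have length at most $L$. As a map of pairs, $\pr\circ\,\sigma'$ is homotopic to $\sigma$. Hence $\sigma'$ cannot be deformed into $O$.

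By Lemma \ref{birkhoff} there is a geodesic $\gamma$ of length at most $L$ that has end points in $O$ and meets $\bar N$. Near $\bar N$ it is a reparametrized $\eps$-solution, and Lemma \ref{convex}(i) shows that $\ddot u>0$ at the zeros of $u$. So these zeros are isolated, and the maximum of $U$ along $\gamma$ is positive. The closures of the finitely many intervals on which $U\circ\gamma>0$ give $\eps$-chords of action at most $L$.

If $k=1$, take for $\gamma$ a shortest curve homotopic to $\sigma'$ with fixed end points. The essential arc $\pr\circ\,\gamma$ is a concatenation of the above chords and of paths in $\partial N$. So one of the chords is essential.
\end{proof}

\subsection{End of the existence proofs}

\begin{proof}[{\bf Proof of Theorem \ref{exist}}]
For each integer $\nu\geq1$, Proposition \ref{chords} gives an $\eps_\nu$-chord of action at most $\ell+1/\nu$ with $\eps_\nu\leq1/(3\nu)$. By Lemma \ref{noescape} with $L=\ell+1$ all these chords meet one compact set. Now apply Proposition \ref{limit}.
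\end{proof}

\begin{rem}
The proof needs less than \eqref{ac2}. It suffices that the upper limit in \eqref{ac2} is finite for all $R$ and less than $\frac13(\ell+1)^{-2}$ for $R=\ell+1$. Theorem \ref{nonexist}(i) shows that such a threshold has to depend on the system.
\end{rem}

\begin{proof}[{\bf Proof of Theorem \ref{low}}]
If there is an essential arc, Proposition \ref{chords} gives essential $\eps$-chords of bounded action for all small $\eps$. Lemma \ref{arcs} and Proposition \ref{limit} yield a brake orbit.

Suppose that there is no essential arc, that $n\leq2$ and that \eqref{top} holds. Let $N'$ be a component of $\bar N$ for which $\partial N'\subset N'$ is not a homotopy equivalence. Then $\partial N'$ is connected and $\pi_1(\partial N')\to\pi_1(N')$ is onto. For $n=1$ the component would be a half-line, which is excluded. For $n=2$ both spaces are aspherical, so the homomorphism has a kernel. Thus $\partial N'$ is a circle. Since $\pi_1(N')$ is free, this circle is null-homotopic in $N'$. Hence $H_2(N',\partial N')\neq0$, and $N'$ is compact. Propositions \ref{chords} and \ref{limit} apply to an essential map into $N'$.
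\end{proof}

\section{Energy surfaces without closed orbits\label{example}}

We prove Theorem \ref{nonexist}. The starting point is the product of a line with a pair of oscillators of irrational frequency ratio. We change the potential in two regions. One change removes the critical points at infinity, and the other destroys the two closed orbits of the oscillators. Each region has its own monotone quantity, and first integrals keep orbits from visiting both. Irrational invariant tori were used to avoid closed orbits by Bangert and R\"ottgen \cite{baro12} and by Geiges, R\"ottgen and Zehmisch \cite{grz14}.

\subsection{A planar potential}

On the upper half of the Euclidean plane $\C$ we use the parabolic coordinates $\zeta=z^2/2$, where $z=z_1+\mathrm iz_2$ and $z_1,z_2>0$. In these coordinates $|\rmd\zeta|=|z|\,|\rmd z|$. Put
\[
P_1=(z_1-2)^2,\qquad P_2=2(z_2-2)^2,\qquad F=\frac{1-P_1-P_2}{|z|^2}.
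\]
We regard the elliptic disc $D=\{P_1+P_2\leq1\}$ also as a subset of the $\zeta$-plane. Its {\bf axes} are the segments $\{P_1=0\}$ and $\{P_2=0\}$ in $D$.

Let $c>0$ be the maximum of $F$. The quadratic polynomial $c|z|^2+P_1+P_2-1$ has a local minimum with value $0$ at the maximum point $z^*$ of $F$. So it equals $|A(z-z^*)|^2$, where
\[
z^*=\Big(\frac2{1+c},\frac4{2+c}\Big),\qquad A=-\begin{pmatrix}\sqrt{1+c}&0\\0&\sqrt{2+c}\end{pmatrix}.
\]
Therefore
\[
F=c-|\Phi|^2\qquad\text{for}\qquad\Phi=(\xi,\eta)=\frac{A(z-z^*)}{|z|}.
\]
The map $\Phi$ sends distinct rays $z=z^*+\lambda v$ into distinct rays from the origin. Along them $\partial_\lambda(\lambda/|z|)=\langle z,z^*\rangle/|z|^3>0$, and the differential of $\Phi$ at $z^*$ is $A/|z^*|$. Hence $\Phi$ is an orientation preserving embedding of the quadrant, and it maps $D$ onto the disc $\{\xi^2+\eta^2\leq c\}$.

The radius $\{\xi\geq0,\ \eta=0\}$ of this disc corresponds to a segment on which $z_1\leq z_1^*<2$ and $z_2=z_2^*<2$. So there is $\delta\in(0,1)$ such that
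\begin{equation}\label{door}
P_1>\delta\quad\text{and}\quad P_2>\delta\qquad\text{on }D\cap\{\xi\geq-\delta,\ |\eta|\leq\delta\}.
\end{equation}

By the disc theorem \cite{pal60}, an orientation preserving embedding of a closed disc in the plane into the plane extends to a compactly supported diffeomorphism. We thus extend $\Phi=(\xi,\eta)$ from a neighbourhood of $D$ to a diffeomorphism of the $\zeta$-plane that is the identity on $\{|\zeta|\geq R\}$ for some $R>\sqrt c$. Choose a smooth function $f$ on $\R$ such that
\begin{itemize}
\item $f(\xi)=c-\xi^2$ near $[-\sqrt c,\sqrt c]$, and $f<0$ on $(\sqrt c,R]$;
\item $f'>0$ on $(-\infty,0)$ and on $[R,\infty)$;
\item $f'=1$ outside a bounded interval.
\end{itemize}
The function
\[
U_0=f(\xi)-\eta^2
\]
equals $F$ near $D$ and has $0$ as a regular value. The set $\{U_0\geq0\}$ is the disjoint union of $D$ and a closed set $D'\subset\{\xi>R\}$. Near $D'$ the coordinates $(\xi,\eta)$ are the Euclidean ones, and $\partial_\xi U_0>0$.

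\subsection{The potential in three dimensions}

Choose a smooth function $\mu\geq0$ with compact support in $(-\delta,\infty)$ such that $f'+\mu'>0$ everywhere. To obtain it, let $\mu$ be non-decreasing up to $R$, with large slope on $[0,R]$, and let it return to zero slowly. Let $\chi\geq0$ be smooth and supported in $[-\delta,\delta]$, with $\chi(0)=1$ and $\eta\chi'(\eta)\leq0$. Put
\[
G=\mu(\xi)\chi(\eta).
\]
Then $U_0+G$ has no critical point: its $\eta$-derivative vanishes only for $\eta=0$, where its $\xi$-derivative is $f'+\mu'$.

Next choose a smooth function $B\geq0$, compactly supported in the interior of $D$, with
\begin{equation}\label{tips}
\supp B\subset\{P_1>1-\delta\}\cup\{P_2>1-\delta\}.
\end{equation}
We take $B$ positive somewhere on each of the two axes, and so small that $U_0+G+B$ has no critical point either. The supports of $G$ and $B$ are disjoint by \eqref{door} and \eqref{tips}. On $\R^3=\R\times\C$ we define $V=-U$ by
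\[
U(x,\zeta)=U_0(\zeta)+\beta(x)G(\zeta)+\theta(x)B(\zeta),
\]
where
\[
\beta(x)=\frac{x^2}{1+x^2},\qquad\theta(x)=\frac12+\frac{\arctan x}\pi.
\]

\begin{lem}\label{properties}
The potential $V$ satisfies \eqref{reg} and $H_2(\bar N,\partial N)\neq0$. Its Hessian is bounded, and $|\grad V|$ has a positive lower bound outside a compact set.
\end{lem}

\begin{proof}
At a critical point of $U$ we have $\beta'G+\theta'B=0$. Hence $B=0$, and $x=0$ or $G=0$. A non-negative function has vanishing differential at its zeros. So at this point $U=U_0$ and $\rmd U_0=0$, which implies $U\neq0$.

The disc $\{0\}\times D$ is a relative cycle in $(\bar N,\partial N)$. Let $\zeta^*$ correspond to $z^*$. The line $\R\times\{\zeta^*\}$ lies in $N$, because $U\geq c$ on it, and the boundary of the disc links this line once. So the boundary is non-zero in $H_1(\partial N)$, and the disc is non-zero in $H_2(\bar N,\partial N)$.

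For large $|\zeta|$ we have $U=f(\xi)-\eta^2$ in Euclidean coordinates. There the Hessian is bounded and the gradient has norm at least $1$. For bounded $\zeta$ the Hessian is bounded as well, and $U(x,\cdot)$ converges in $C^1$ to $U_0+G$ as $x\to-\infty$ and to $U_0+G+B$ as $x\to\infty$. Neither limit has a critical point.
\end{proof}

\subsection{Separation of orbits}

\begin{lem}\label{separate}
If $(x,\zeta)$ is a motion of zero energy, then $\zeta$ does not meet both $\supp B$ and $\supp G$.
\end{lem}

\begin{proof}
Otherwise, after reversing time if necessary, there is an arc of $\zeta$ from $\supp B$ to $\supp G$ whose interior avoids both sets. This arc lies in $\{U_0\geq0\}$ and starts in $D$, so it lies in $D$. Along it the motion is governed by $U=F$. In terms of the momenta $p_x,p_1,p_2$ conjugate to $x,z_1,z_2$ the corresponding Hamiltonian satisfies
\begin{equation}\label{split}
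|z|^2H=E_1+E_2-1,\qquad E_i=\tfrac12p_i^2+P_i+\tfrac12p_x^2z_i^2.
\end{equation}
On $\{H=0\}$ the flows of $H$ and $|z|^2H$ agree up to a change of time. Since $E_1$ and $E_2$ Poisson commute, both are constant along the arc, and $E_1+E_2=1$. Notice that $E_i\geq P_i$. At the initial point one of the $E_i$ exceeds $1-\delta$ by \eqref{tips}. At the end point both exceed $\delta$ by \eqref{door}. This is a contradiction.
\end{proof}

\begin{prop}\label{none}
There is no periodic motion of zero energy.
\end{prop}

\begin{proof}
Let $(x,\zeta)$ be such a motion. If $\zeta$ avoids $\supp B$, then
\[
\frac{\rmd}{\rmd t}(x\dot x)=\dot x^2+x\beta'(x)G(\zeta)\geq0.
\]
By periodicity $x$ is constant, and $x=0$ or $G(\zeta)\equiv0$. Otherwise $\zeta$ avoids $\supp G$ by Lemma \ref{separate}, and $\ddot x=\theta'(x)B(\zeta)\geq0$. Then $x$ is constant and $B(\zeta)\equiv0$.

In both cases $B(\zeta)\equiv0$, and $\zeta$ is a periodic solution of $\ddot\zeta=\grad U_0$ with $|\dot\zeta|^2=2U_0$. It cannot lie in $D'$, where $\ddot\xi>0$. So it lies in $D$. By \eqref{split} with $p_x=0$ it is, up to a change of time, a motion of two harmonic oscillators with frequencies $\sqrt2$ and $2$ and with energies $E_1+E_2=1$. Such a motion is periodic only if $E_1=0$ or $E_2=0$. Then $\zeta$ sweeps out an axis of $D$ and meets $\{B>0\}$, a contradiction.
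\end{proof}

\subsection{Rescaling}

\begin{proof}[{\bf Proof of Theorem \ref{nonexist}}]
On $\R^n=\R^3\times\R^{n-3}$ replace $U$ by $U(x,\zeta)+|y|^2$. Since $\ddot y=2y$, periodic motions have $y=0$, so Proposition \ref{none} remains true. So does Lemma \ref{properties}, where the line is replaced by $\R\times\{\zeta^*\}\times\R^{n-3}$.

For (i), let $b>0$ be a lower bound for $|\grad V|$ outside a compact set. The potential $\lambda b^{-1}V(q/\lambda)$ has the same zero energy orbits up to scaling. Its gradient has norm at least $1$ outside a compact set, and its Hessian is $O(1/\lambda)$ uniformly. Take $\lambda$ large.

For (ii), let $g$ be the Euclidean metric, and for a small $\gamma\in(0,1)$ put
\[
\phi=(1+|q|^2)^{\gamma/2},\qquad\tilde g=\phi^{-1}g,\qquad\tilde V=\phi V.
\]
The metric $\tilde g$ is complete. The new Hamiltonian is $\phi H$, so $N$, $M$ and the closed orbits in $M$ are unchanged. In the following estimates, which hold outside a compact set, norms without a tilde are Euclidean and $C$ denotes constants independent of $\gamma$. The formula $U=f(\xi)-\eta^2+|y|^2+O(1)$ gives $|V|\leq C(1+|q|)\,|\rmd V|$. Moreover,
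\[
|\rmd\phi|\leq\frac{C\gamma\phi}{1+|q|},\qquad|\Hess\phi|\leq\frac{C\phi}{(1+|q|)^2}.
\]
For small $\gamma$ we obtain $\frac12\phi|\rmd V|\leq|\rmd\tilde V|\leq2\phi|\rmd V|$. Hence
\[
|\rmd\tilde V|_{\tilde g}\geq\tfrac12\phi^{3/2}|\rmd V|\longrightarrow\infty.
\]
The Christoffel symbols of $\tilde g$ are bounded by $C|\rmd\phi|/\phi$. As $|\Hess V|$ is bounded and $|\rmd V|\geq b$, it follows that
\[
|\Hess_{\tilde g}\tilde V|_{\tilde g}\leq C\phi^2|\rmd V|\leq C|\rmd\tilde V|_{\tilde g}^{4/3}.\qedhere
\]
\end{proof}

\begin{rem}\label{puncture}
A conformal change also shows that \eqref{ac1} cannot be omitted. Free fall in the plane, with $V=-q_2$, has no closed orbit. Remove the point $(0,1)$, and let $(\rme^{-s},\vartheta)$ be polar coordinates about it. Choose $\phi>0$ equal to $\rme^{-2s}/q_2$ near the puncture and equal to $1$ outside a small disc. The system $(\phi^{-1}g,\phi V)$ has a complete metric, satisfies \eqref{reg} and \eqref{top}, and has no closed orbit of zero energy. Near the puncture its metric is $q_2(\rmd s^2+\rmd\vartheta^2)$ with $q_2=1+\rme^{-s}\sin\vartheta$, and its potential is $-\rme^{-2s}$. So $\lambda_{\max}\leq C\rme^{-3s}$ and $w^2\geq C^{-1}\rme^{-8s/3}$ there. On the other end the Hessian vanishes. Thus \eqref{ac2} holds.
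\end{rem}

\end{document}
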